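\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\init}{in}

\begin{document}
\pagestyle{plain}

\title{Steinberg symbols and flags in general position, with an
application to $K$-theoretic Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

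\begin{abstract}
The geometric formulas for the Schubert structure constants of $G/B$ require
three flags in general position. We prove, uniformly across root systems, that
at least half of the moduli of such a triple may be set equal to distinct
primes. This comes from a structure theorem for the resultants of Schubert
problems: in Lusztig coordinates their extreme coefficients are $\pm1$, and
their restrictions to isotropic faces of the Newton polytope are products of
cyclotomic polynomials. We do not obtain a new Littlewood-Richardson rule.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the words ``in general position'' in Schubert calculus.
We use the group $K_2$ of a field to restrict the ways in which three Schubert
varieties can fail to meet properly.

Let $G$ be a split, simply connected, almost simple group over $\QQ$, of rank
$r\geq2$. Let $B=HU$ and $B^-=HU^-$ be opposite Borel subgroups, and let $W$ be
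the Weyl group. The complex flag variety $X=G/B$ has {\bf Schubert varieties}
$X_w=\overline{BwB/B}$ and $X^w=\overline{B^-wB/B}$, of dimension and
codimension $\ell(w)$ respectively. The {\bf $K$-theoretic structure constants}
are given by
\[
[\OO_{X^u}]\cdot[\OO_{X^v}]=\sum_{w\in W}C_{u,v}^w\,[\OO_{X^w}].
\]
Brion \cite{Brion} proved that their signs alternate. For Grassmannians, Buch
\cite{Buch} gave a counting rule. Thomas and Yong \cite{TY} gave another, by jeu
de taquin, and proposed a root-system uniform extension to minuscule varieties;
for its resolution see \cite{BS,CTY}. For the cohomology of complete flags in
type $A$ there are now nonnegative formulas of Spink and Tewari \cite{ST} and of
Lam \cite{Lam}, and Hodges and Yin \cite{HY} have placed the structure constants
in $\#\mathrm P$.

The goal suggested by \cite{TY} is a uniform counting rule for all
$C_{u,v}^w$. \emph{This paper falls short of that goal.} We treat one obstacle to
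it. A rule extracted from the geometry must name three flags in general
position. Kleiman's theorem \cite{Kleiman} shows that they exist, and one can
choose them at random (see \cite[\S1.5]{HY}), but natural explicit choices fail
(see Section~\ref{sec:counter}). We show that half of the choice can be made once
and for all, using small integers.

\subsection{Main definitions}
For $g\in U(\CC)$ put
\[
Y_{u,v}^w(g)=X^u\cap gX^v\cap X_w .
\]
Call $g$ {\bf proper} if, for all $u,v,w\in W$, this scheme is empty or has
dimension $\ell(w)-\ell(u)-\ell(v)$. Conjugation by $H$ preserves this property.

Fix root subgroups $x_\alpha$ forming a Chevalley system, simple roots
$\alpha_1,\ldots,\alpha_r$, and a reduced word $(i_1,\ldots,i_N)$ for the longest
element $w_0$. Write $x_i=x_{\alpha_i}$. The {\bf Lusztig parametrization}
\[
g(a)=x_{i_1}(a_1)\cdots x_{i_N}(a_N)
\]
is an open embedding of the torus $T=\mathbb G_m^N$ in $U$, with image in
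$B^-w_0B^-$ \cite{BZ}. For $m\in\ZZ^N$ we write $a^m=\prod_k a_k^{m_k}$.

Let $(\ ,\ )$ be the invariant inner product for which long roots have squared
length $2$, and put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. Define a bilinear form
on $\QQ^N$ by
\[
S(n,m)=\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})\,n_km_l
+\frac12\sum_k(\alpha_{i_k},\alpha_{i_k})\,n_km_k .
\]
Its matrix is triangular with nonzero diagonal, so it is nondegenerate. A
saturated sublattice $L\subseteq\ZZ^N$ is {\bf isotropic} if $S$ vanishes on
$L\times L$. Since $S(m,m)=\frac12|\sum_k m_k\alpha_{i_k}|^2$, the form $S$ is
alternating on
\[
M=\Big\{m\in\ZZ^N:\ \sum_km_k\alpha_{i_k}=0\Big\}.
\]
This is the lattice of $H$-invariant monomials. Its rank $N-r$ is the number of
moduli of a triple of flags. Linear algebra therefore produces an isotropic
$L\subseteq M$ of rank at least $(N-r)/2$.

\begin{Theorem}\label{thm:proper}
Let $L$ be isotropic and let $\gamma:L\to\CC^*$ be an injective homomorphism. Then
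$g(a)$ is proper for all $a$ in a dense open subset of
\[
T_\gamma=\{a\in T(\CC):\ a^m=\gamma(m)\text{ for all }m\in L\}.
\]
\end{Theorem}

For instance, $\gamma$ may send a basis of $L$ to the primes $2,3,5,\ldots$. If $L$ has
maximal rank, then at most $(N-r)/2$ parameters remain free modulo $H$.

\begin{Example}\label{exa:sl4}
Let $G=SL_4$, with the word $(1,2,3,1,2,1)$. The lattice spanned by $e_1-e_6$ and
$e_2-e_5$ is isotropic. Using $H$ to make $a_3=a_5=a_6=1$, we find that
\[
x_1(2)\,x_2(3)\,x_3(1)\,x_1(y)\,x_2(1)\,x_1(1)
\]
is proper for all but finitely many $y$.
\end{Example}

Properness is all that $K$-theory requires. Let $\partial X_w$ be the complement
of the open cell in $X_w$, with its reduced structure.

\begin{Corollary}\label{cor:K}
For $a$ in the open set of Theorem~\ref{thm:proper}, all $u,v,w\in W$, and
$Y=Y_{u,v}^w(g(a))$,
\[
C_{u,v}^w=\chi(\OO_Y)-\chi(\OO_{Y\cap\partial X_w}).
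\]
\end{Corollary}

\subsection{Schubert resultants}
Let $D_{u,v}^w\subseteq T$ be the closure of the set of $a$ for which the open
cells of $X^u$, $g(a)X^v$ and $X_w$ have a common point. It is defined over
$\QQ$, and it is empty or irreducible (see Section~\ref{sec:field}). Call
$(u,v,w)$ {\bf deficient} if $D_{u,v}^w$ is neither empty nor all of $T$. When
$D_{u,v}^w$ is a hypersurface, it is cut out by an irreducible Laurent polynomial
with relatively prime integer coefficients, unique up to a signed monomial. We
call this polynomial a {\bf Schubert resultant}. A face of its Newton polytope is
{\bf isotropic} if the lattice of integer vectors parallel to it is.

\begin{Theorem}\label{thm:res}
Let $f$ be a Schubert resultant.
\begin{itemize}
\item[(A)] The coefficient of $f$ at each vertex of its Newton polytope is $\pm1$.
\item[(B)] The sum of the terms of $f$ on an isotropic face is a signed monomial
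times a product of polynomials $\Phi(a^n)$, where $\Phi$ is cyclotomic and
$n\in\ZZ^N\setminus\{0\}$.
\item[(C)] Every edge is isotropic.
\end{itemize}
\end{Theorem}

Several ideas used below come from earlier work. Hodges and Yin
\cite[\S\S1.3, 4]{HY} describe a solution of a type $A$ Schubert problem relative
to each of the three pairs of reference flags. They compare two decompositions of
a tensor of valuations, and deduce that the Deodhar parameters of the solution
have independent valuations. Our Section~\ref{sec:field} uses the same three
descriptions, and Lemma~\ref{lemma:symbol} plays the role of their tensor
identity. Configurations of flags carry classes in $K_2$ by work of Fock and
Goncharov \cite{FG}. The passage from a relation in $K_2$ to cyclotomic edge
polynomials is modelled on the theory of the $A$-polynomial of a knot
\cite{CCGLS}. Analogues of (A) are known for $A$-polynomials \cite{CL} and for
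sparse resultants \cite{Sturmfels}. We have not found
Theorem~\ref{thm:proper} or Theorem~\ref{thm:res} in the literature.

\subsection{Organization of this paper}
Section~\ref{sec:symbols} contains a computation in a central extension of $G$.
In Section~\ref{sec:field} we show that every deficient triple satisfies the
hypothesis of that computation. Theorem~\ref{thm:proper} and
Corollary~\ref{cor:K} are proved in Section~\ref{sec:proper}, and
Theorem~\ref{thm:res} in Section~\ref{sec:res}. Section~\ref{sec:counter} refutes
two tempting strengthenings, and Section~\ref{sec:final} records what is left open.

\section{Steinberg symbols}\label{sec:symbols}

Let $F$ be a field of characteristic zero. We recall some facts from
\cite[\S\S6--7]{Steinberg} and \cite{Matsumoto}. The {\bf Steinberg group}
$\St(F)$ is a central extension of $G(F)$, generated by lifts of the elements
$x_\alpha(t)$, which we denote by the same symbols. Put
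\[
w_\alpha(t)=x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t),\qquad
h_\alpha(t)=w_\alpha(t)w_\alpha(1)^{-1},
\]
and abbreviate $w_i=w_{\alpha_i}$ and $h_i=h_{\alpha_i}$ for $1\le i\le r$.
\begin{itemize}
\item[(S1)] The generators with $\alpha>0$ generate a copy of $U(F)$, and those
with $\alpha<0$ a copy of $U^-(F)$. Any element lying over a representative of
$w\in W$ conjugates $x_\alpha(F)$ onto $x_{w\alpha}(F)$. Moreover
$x_\alpha(t)=x_{-\alpha}(t^{-1})w_\alpha(t)x_{-\alpha}(t^{-1})$.
\item[(S2)] The kernel of $\St(F)\to G(F)$ is generated by the elements
$h_\alpha(t)h_\alpha(t')h_\alpha(tt')^{-1}$.
\item[(S3)] Let $A$ be an abelian group and let $c:F^*\times F^*\to A$ be
bimultiplicative, with $c(t,1-t)=0$ for $t\neq0,1$. There is a central extension
$\widetilde G$ of $G(F)$ by $A$, and a map $\St(F)\to\widetilde G$ over $G(F)$,
such that in $\widetilde G$
\begin{align*}
h_\alpha(t)h_\alpha(t')&=e^{\frac12(\alpha^\vee,\alpha^\vee)c(t,t')}\,h_\alpha(tt'),\\
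h_\alpha(t)h_\beta(t')&=e^{(\alpha^\vee,\beta^\vee)c(t,t')}\,h_\beta(t')h_\alpha(t),\\
w_\alpha(1)h_\beta(t)w_\alpha(1)^{-1}&=h_\beta(t)\,h_\alpha(t^{-(\alpha,\beta^\vee)}).
\end{align*}
Here $e^z$ denotes the central element given by $z\in A$.
\end{itemize}
We always regard $U(F)$ and $U^-(F)$ as subgroups of $\St(F)$ and $\widetilde G$
by (S1). Let $F_0\subseteq F$ be a subfield. Say that $a\in T(F)$ {\bf descends} to $F_0$ if,
in $\St(F)$,
\[
g(a)\in U^-(F)\,g_0\,U^-(F)\quad\text{for some $g_0$ in the image of $\St(F_0)$.}
\]
This does not say that the coordinates of $a$ lie in $F_0$.

Valuations in this paper are Krull valuations, of arbitrary rank.

\begin{Lemma}\label{lemma:symbol}
Suppose that $a$ descends to $F_0$. Let $\nu:F^*\to\Gamma$ be a valuation, and let
$\xi:\Gamma\to\QQ$ be a homomorphism vanishing on $\nu(F_0^*)$. Define $n\in\QQ^N$ by
\[
S(n,m)=\xi(\nu(a^m))\quad\text{for all }m\in\ZZ^N,
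\]
and suppose $\xi$ is scaled so that $n\in\ZZ^N$. Then $\nu(a^n)=0$, and the residue
of $a^n$ is a root of unity.
\end{Lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\nu$, let
$A=(F^*/(1+\mathfrak m))\otimes\QQ$, written additively, and let $[t]\in A$ be the
class of $t$. We must show that $[a^n]=0$. The map $\xi\circ\nu$ induces a linear
form $\xi$ on $A$. Put
\[
c(z,z')=\xi(z)z'-\xi(z')z\quad(z,z'\in A),\qquad c(t,t')=c([t],[t']).
\]
We check that $c(t,1-t)=0$. If $t$ or $1-t$ lies in $\mathfrak m$, then the other
has class $0$. If both are units, then $\xi$ kills both. If $\nu(t)<0$, then
$[1-t]=[-t]=[t]$. Thus (S3) applies, and we work in $\widetilde G$.

\smallskip\noindent
\emph{The torus:} Let $Q^\vee$ be the coroot lattice. On $Q^\vee\otimes A$ define
$\langle\lambda\otimes z,\mu\otimes z'\rangle=(\lambda,\mu)c(z,z')$, and make
$(Q^\vee\otimes A)\times A$ into a group by
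\[
(\eta,z)(\eta',z')=\big(\eta+\eta',\ z+z'+\tfrac12\langle\eta,\eta'\rangle\big).
\]
Each element of the preimage $\widetilde H$ of $H(F)$ is uniquely of the form
$e^zh_1(t_1)\cdots h_r(t_r)$, and the first two relations of (S3) determine the
multiplication. Hence there is a homomorphism $\vartheta$ from $\widetilde H$ to
this group with
\[
\vartheta(e^z)=(0,z),\qquad\vartheta(h_i(t))=(\alpha_i^\vee\otimes[t],0).
\]
By the third relation and $c(t,t)=0$, it carries conjugation by $w_i(1)$ to the
action of $s_i$ on $Q^\vee$.

\smallskip\noindent
\emph{Two computations of one double coset:} Each double coset of $U^-(F)$ in
$\widetilde G$ contains exactly one element lying over the normalizer of $H$.
Existence is the Bruhat decomposition. For uniqueness, the Bruhat decomposition
reduces us to an equation $y\,\tau\,y'=e^z\tau$ with $y,y'\in U^-(F)$ and $\tau$ over the
normalizer. Then $y$ is a product of negative root elements whose conjugates by
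$\tau^{-1}$ are again negative root elements. By (S1), $\tau^{-1}y\tau\in U^-(F)$,
so $e^z\in U^-(F)$ and $z=0$.

Our word is reduced, so (S1) shows that the element in the double coset of $g(a)$
is $w_{i_1}(a_1)\cdots w_{i_N}(a_N)$. Write it as $h\,w_{i_1}(1)\cdots w_{i_N}(1)$
with $h\in\widetilde H$. Put
\[
\sigma_k=s_{i_1}\cdots s_{i_k},\qquad\beta_k=\sigma_{k-1}\alpha_{i_k},\qquad
p_k=\xi([a_k]).
\]
Moving the elements $w_{i_k}(1)$ to the right gives
\[
\vartheta(h)=\Big(\sum_k\beta_k^\vee\otimes[a_k],\ \
\frac12\sum_{k<l}(\beta_k^\vee,\beta_l^\vee)\big(p_k[a_l]-p_l[a_k]\big)\Big).
\]

On the other hand, $c$ vanishes on $F_0^*\times F_0^*$. By (S2), the image of
$\St(F_0)$ in $\widetilde G$ maps isomorphically to $G(F_0)$. Applying the Bruhat
decomposition there to $g_0$, and using uniqueness, we see that
$h=h_1(t_1)\cdots h_r(t_r)$ with all $t_i\in F_0^*$. So the first coordinate of
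$\vartheta(h)$ is killed by $1\otimes\xi$, and the second is zero. With
$\mu_l=\sum_{k\le l}p_k\beta_k^\vee$, the first statement says $\mu_N=0$. Given
this, the second says
\begin{equation}\label{eqn:relation}
\sum_l n'_l[a_l]=0,\quad\text{where}\quad
n'_l=(\mu_{l-1},\beta_l^\vee)+\tfrac12p_l(\beta_l^\vee,\beta_l^\vee).
\end{equation}

\smallskip\noindent
\emph{Identifying $n'$:} The definition of $n'_l$ is equivalent to
$\mu_l=s_{\beta_l}\mu_{l-1}+n'_l\beta_l$. Since $\sigma_l=s_{\beta_l}\sigma_{l-1}$
and $\sigma_l^{-1}\beta_l=-\alpha_{i_l}$, induction gives
$\sigma_l^{-1}\mu_l=-\sum_{k\le l}n'_k\alpha_{i_k}$. Therefore
\[
p_l=\tfrac12(\beta_l,\beta_l)n'_l-(\mu_{l-1},\beta_l)
=\tfrac12(\alpha_{i_l},\alpha_{i_l})n'_l+\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})n'_k
=S(n',e_l).
\]
Hence $n'=n$, and (\ref{eqn:relation}) says that $[a^n]=0$.
\end{proof}

\section{Descent for deficient triples}\label{sec:field}

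We work over $\Bbbk=\QQ$ or $\CC$. Fix $u,v,w\in W$, and let $\YY$ be the variety
of pairs $(g,x)\in U\times G/B$ such that $x$ lies in the open cells of $X^u$,
$gX^v$ and $X_w$. Assume $\YY\neq\emptyset$. Choose a representative $\dot w$ of
$w$ in $\St(\QQ)$, and put $U_w=U\cap wUw^{-1}$.

Both $x$ and $g^{-1}x$ lie in the open cell of $X_w$, so
\[
x=b_1\dot wB,\qquad g^{-1}x=b_2\dot wB,\qquad g=b_1\,s\,b_2^{-1}
\]
for unique $b_1,b_2\in U\cap wU^-w^{-1}$ and $s\in U_w$. Here $b_1$ and $b_2$ range over
the open Richardson varieties $R_1$ and $R_2$ of the pairs $(u,w)$ and $(v,w)$.
These are geometrically irreducible, of dimensions $\ell(w)-\ell(u)$ and
$\ell(w)-\ell(v)$; see \cite{Brion:lectures}. Thus
\begin{equation}\label{eqn:dim}
\YY\cong R_1\times U_w\times R_2,\qquad\dim\YY=N+\ell(w)-\ell(u)-\ell(v).
\end{equation}
In particular $D=D_{u,v}^w$ is empty or geometrically irreducible.

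Suppose now that $(u,v,w)$ is deficient. Let $F$ be an algebraic closure of
$\Bbbk(\YY)$, and let $F_1=\Bbbk(R_1\times R_2)$. At the generic point of $\YY$ we
have $g=g(a)$, where $a\in T(F)$ is the generic point of $D$.

\begin{Proposition}\label{prop:descent}
There is a field $F_0$ with $F_1\subseteq F_0\subseteq F$ and
$\trdeg_\Bbbk F_0<\dim\YY$ such that $a$ descends to $F_0$.
\end{Proposition}

\begin{proof}
In $\St(F_1)$ write
\[
b_1\dot w=y_1\tau_1z_1,\qquad b_2\dot w=y_2\tau_2z_2,
\]
where $y_j\in U^-(F_1)$, $z_j\in U(F_1)$, and $\tau_1,\tau_2$ lie over
representatives of $u,v$. By (S1), in $\St(F)$ we have
\begin{equation}\label{eqn:g}
g=y_1\tau_1\,z\,\tau_2^{-1}y_2^{-1},\qquad
z=z_1(\dot w^{-1}s\dot w)z_2^{-1}\in U(F).
\end{equation}
The point $z$ is the generic point of $Z=z_1(\dot w^{-1}U_w\dot w)z_2^{-1}$, an
affine space over $F_1$. Let $P=U\cap u^{-1}U^-u$ and $Q=U\cap v^{-1}U^-v$, and
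consider the multiplication map
\[
\pi:P\times Z\times Q\to U.
\]

Up to right translation, the differential of $\pi$ at $(1,z,1)$ is the sum map on
three subspaces of $\nn=\operatorname{Lie}U$, namely
\[
\operatorname{Lie}P,\qquad\Ad(z_1\dot w^{-1})\operatorname{Lie}U_w,\qquad
\Ad(z)\operatorname{Lie}Q.
\]
Let $\nn^-=\operatorname{Lie}U^-$, and let $\nn_x$ be the nilradical of the Borel
subalgebra of $x=y_1\tau_1B$. Since $y_1\tau_1z_1=b_1\dot w$ and
$y_1\tau_1z=gy_2\tau_2$, the map $\Ad(y_1\tau_1)$ carries our three subspaces to
\[
\nn_x\cap\nn^-,\qquad\nn_x\cap\nn,\qquad\nn_x\cap\Ad(g)\nn^-.
\]
These are the conormal spaces at $x$ of the three Schubert cells. If they were
linearly independent, then $\YY\to U$ would be smooth at $(g,x)$, and hence
dominant. This contradicts deficiency.

So $d\pi$ is not injective at $(1,z,1)$. By equivariance, it is not injective at
the generic point of $P\times Z\times Q$. We are in characteristic zero, so every
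nonempty fiber of $\pi$ has positive dimension. The stabilizer of $z$ in
$P\times Q$ is finite, because $g\in B^-w_0B^-$ gives $\nn^-\cap\Ad(g)\nn^-=0$. It
follows that the constructible set $Z(F)\cap P(F)zQ(F)$ is infinite.

Some affine coordinate of $Z$ takes infinitely many values on this set, and
therefore takes all but finitely many values in $F$. Choose a point $z_0$ of the
set at which this coordinate is a rational number, and put $F_0=F_1(z_0)$. Then
$\trdeg_\Bbbk F_0<\dim\YY$. Write $z=p\,z_0\,q$ with $p\in P(F)$ and $q\in Q(F)$. By
(S1), $\tau_1p\tau_1^{-1}$ and $\tau_2q\tau_2^{-1}$ lie in the subgroup $U^-(F)$
of $\St(F)$. Now (\ref{eqn:g}) gives
$g\in U^-(F)\,\tau_1z_0\tau_2^{-1}\,U^-(F)$, as required.
\end{proof}

The elements $g$, $b_1$ and $b_2$ determine a point of $\YY$. We may therefore fix
\begin{equation}\label{eqn:t}
t_1,\ldots,t_d\in F_1\subseteq F_0,\qquad d=\dim\YY-\dim D,
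\end{equation}
forming a transcendence basis of $F$ over $\Bbbk(D)$.

\section{Proof of the general position theorem}\label{sec:proper}

In this section $\Bbbk=\CC$. For $\omega\in\RR^N$ put
$L_\omega=\{m\in\ZZ^N:\omega\cdot m=0\}$. If $D\subseteq T$ is a subvariety with
ideal $I$, then $\init_\omega D\subseteq T$ is cut out by the ideal
$\init_\omega I$ generated by the parts of lowest $\omega$-weight of the elements
of $I$. We use two standard facts. First, if $D$ is irreducible, then every
component of $\init_\omega D$ has dimension $\dim D$; see \cite{KS,MS}. Second,
in an extension of valued fields, the rational rank of the value group increases by at
most the transcendence degree (Abhyankar's inequality).

\begin{Proposition}\label{prop:initial}
Let $(u,v,w)$ be deficient, let $D=D_{u,v}^w$, and suppose $L=L_\omega$ is
isotropic. On each component $E$ of $\init_\omega D$, some monomial $a^n$ with
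$0\neq n\in L$ is constant and equal to a root of unity.
\end{Proposition}

\begin{proof}
We construct a valuation $\nu_0$ whose residue field sees the generic point of
$E$, and a refinement $\nu_1$ of maximal rank. We then apply
Lemma~\ref{lemma:symbol} to each of them.

The ideal $\init_\omega I$ is generated by $J=\init_\omega I\cap\CC[L]$. So $E$
corresponds to a minimal prime $\mathfrak p$ over $J$, and
\[
k:=\dim\CC[L]/\mathfrak p=\dim D-(N-\rk L).
\]
Let $R\subseteq\CC[D]$ be spanned by the monomials $a^m$ with
$\omega\cdot m\geq0$. Deleting the terms of positive weight defines a surjection
$R\to\CC[L]/J\to\CC[L]/\mathfrak p$. Localize $R$ at its kernel, and choose a
valuation $\nu_0$ of $\CC(D)$ whose ring dominates the result. Then
$\nu_0(a^m)=0$ exactly when $m\in L$, and $\CC[L]/\mathfrak p$ embeds in the
residue field. Extend $\nu_0$ to a valuation $F^*\to\Gamma_0$ such that the values of the
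elements (\ref{eqn:t}) are linearly independent modulo the values of $\CC(D)^*$.

Choose $m_1,\ldots,m_k\in L$ such that the residues of the $a^{m_i}$ are
algebraically independent. Choose a valuation of the residue field of $\nu_0$,
trivial on $\CC$, which gives these residues linearly independent values. Let
$\nu_1:F^*\to\Gamma_1$ be the composite valuation. Both value groups are
$\QQ$-vector spaces, and there is a surjection $\Gamma_1\to\Gamma_0$. Let $\Delta$
be its kernel.

Consider the elements $t_j$, the monomials $a^m$ for $m$ in a basis of a
complement of $L$, and the monomials $a^{m_i}$. There are
$d+(N-\rk L)+k=\dim\YY$ of them, and their values under $\nu_1$ are linearly
independent. By Abhyankar's inequality these values form a basis of $\Gamma_1$.
The values of the first two kinds remain independent in $\Gamma_0$. Hence
$\Delta$ is spanned by the $\nu_1(a^{m_i})$.

Take $F_0$ from Proposition~\ref{prop:descent}. The span of $\nu_1(F_0^*)$ has
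dimension less than $\dim\YY$, so it is killed by a nonzero linear form $\xi$ on
$\Gamma_1$. Since $\xi$ kills the values of the $t_j$, it is nonzero on the value
of some monomial. Thus the vector $n$ of Lemma~\ref{lemma:symbol} is nonzero. That
lemma gives $\nu_1(a^n)=0$. Hence $\nu_0(a^n)=0$, and $n\in L$.

Now we use isotropy. For all $m\in L$,
\[
\xi(\nu_1(a^m))=S(n,m)=0.
\]
So $\xi$ kills $\Delta$, and it induces a linear form on $\Gamma_0$ which kills
$\nu_0(F_0^*)$. Apply Lemma~\ref{lemma:symbol} to this form and $\nu_0$. The
vector $n$ is unchanged, and we conclude that $a^n$ is a root of unity in the
domain $\CC[L]/\mathfrak p$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:proper}:}
Choose $\omega$ with $L_\omega=L$. The variety $T_\gamma$ is irreducible, and
$\init_\omega T_\gamma=T_\gamma$. Suppose that $T_\gamma\subseteq D_{u,v}^w$ for a
deficient triple. Then $T_\gamma$ lies in a component of $\init_\omega D_{u,v}^w$.
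By Proposition~\ref{prop:initial}, $\gamma(n)$ is a root of unity for some nonzero
$n\in L$. This contradicts the injectivity of $\gamma$. Hence the points of
$T_\gamma$ which avoid $D_{u,v}^w$ for every deficient triple form a dense open set.
Let $a$ be such a point.

Suppose that $g(a)$ is not proper. Every component of an intersection in the
smooth variety $X$ has at least the expected dimension. So some
$Y_{u,v}^w(g(a))$ contains a closed irreducible subvariety $V$ with
\[
\dim V>\ell(w)-\ell(u)-\ell(v).
\]
Choose these data with $\dim V$ minimal. After shrinking the three Schubert
varieties, we may assume that a general point of $V$ lies in all three open
cells. The boundary $\partial X_w$ is the support of an ample Cartier divisor on
$X_w$. If $\dim V>0$, then $V\cap\partial X_w$ has a component of dimension
$\dim V-1$, which lies in some $X_{w'}$ with $\ell(w')=\ell(w)-1$. This contradicts
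minimality. So $V$ is a point and $\ell(w)<\ell(u)+\ell(v)$. Then
$a\in D_{u,v}^w$, and (\ref{eqn:dim}) shows that $(u,v,w)$ is deficient. This
contradicts the choice of $a$.\qed

\medskip\noindent
\emph{Proof of Corollary~\ref{cor:K}:}
We use the following facts from \cite{Brion,Brion:lectures}. The classes
$[\OO_{X_w}]-[\OO_{\partial X_w}]$ are dual to the classes $[\OO_{X^w}]$ under the
Euler characteristic pairing. Schubert varieties and their boundaries are
Cohen--Macaulay. If two equidimensional Cohen--Macaulay subschemes of a smooth
variety meet properly, then their intersection is Cohen--Macaulay, and its class
is the product of their classes. Apply the last fact to $X^u$ and each of $X_w$
and $\partial X_w$. By Theorem~\ref{thm:proper}, it applies again to each of the
two intersections and $g(a)X^v$. Since $[\OO_{g(a)X^v}]=[\OO_{X^v}]$, taking Euler
characteristics gives the formula.\qed

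\section{Proof of the resultant theorem}\label{sec:res}

Let $f=\sum_m f_ma^m$ be the resultant defining $D=D_{u,v}^w$.

\smallskip\noindent
\emph{Part (A):} Take $\Bbbk=\QQ$. Suppose a prime $p$ divides a vertex
coefficient of $f$. The lower hull of the points $(m,\operatorname{ord}_pf_m)$ has
a vertex of positive height. Since the coefficients are relatively prime, it also
has a vertex of height zero. So it has an edge which is not horizontal. The dual
cell of the $p$-adic tropical hypersurface of $f$ has dimension $N-1$, and spans an
affine hyperplane which misses the origin. This cell therefore contains a point
$\omega$ whose coordinates are linearly independent over $\QQ$.

By Kapranov's theorem \cite[Theorem~3.1.3]{MS}, $f$ has a zero of valuation
$\omega$ in some valued extension of $(\QQ,\operatorname{ord}_p)$. By Abhyankar's
inequality, this zero generates a field of transcendence degree at least $N-1$, so
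it is a generic point of $D$. We obtain a valuation $\nu$ of $\QQ(D)$ extending
$\operatorname{ord}_p$, for which $\nu(a_1),\ldots,\nu(a_N)$ are linearly
independent.

Extend $\nu$ to $F$ so that these values and $\nu(t_1),\ldots,\nu(t_d)$ are
linearly independent. There are $N+d=\dim\YY+1$ of them, so they form a basis of
the value group. The span of $\nu(F_0^*)$ has dimension at most
$1+\trdeg_\QQ F_0\le\dim\YY$, so it is killed by some $\xi\neq0$. As before, $\xi$
kills the $\nu(t_j)$, and so $n\neq0$. Lemma~\ref{lemma:symbol} gives
$\nu(a^n)=0$, contrary to the independence of the $\nu(a_k)$.

\smallskip\noindent
\emph{Part (B):} Let $f'$ be the sum of the terms of $f$ on an isotropic face, and
let $L$ be the lattice parallel to that face. Choose $\omega$ in the relative
interior of its inner normal cone with $L_\omega=L$. Then $\init_\omega D$ is the
zero set of $f'$. By Proposition~\ref{prop:initial}, each irreducible factor of
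$f'$ over $\CC$ is, up to a unit, of the form $a^n-\zeta$ with $n$ primitive and
$\zeta$ a root of unity. Since $f'$ has rational coefficients, these factors
group into cyclotomic polynomials in monomials. The remaining factor is a constant
times a monomial, and the constant is $\pm1$ by (A).

\smallskip\noindent
\emph{Part (C):} Conjugation by $H$ preserves $D$ and rescales $a_k$ by the
character $\alpha_{i_k}$. Hence all differences of exponents of $f$ lie in $M$.
The form $S$ is alternating on $M$, so it vanishes on every sublattice of $M$ of rank
one.\qed

\section{Counterexamples}\label{sec:counter}

\noindent
\emph{Dropping isotropy:} Keep the word of Example~\ref{exa:sl4}, and take
$u=v=w=s_1$. The intersection $X^{s_1}\cap X_{s_1}$ is the point $s_1B$. It lies on
$gX^{s_1}$ exactly when the matrix entry $g_{12}$ vanishes. The resultant is
therefore
\[
f=a_1+a_4+a_6.
\]
Its Newton polytope is a triangle, whose vertices and edges behave as
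Theorem~\ref{thm:res} predicts. The triangle itself is not isotropic, since
$S(e_4-e_1,e_6-e_1)=1$, and $f$ is not a product of cyclotomic factors. The
conditions $a_4/a_1=2$ and $a_6/a_1=-3$ define an injective $\gamma$ for which $f$
vanishes on all of $T_\gamma$. So neither Theorem~\ref{thm:proper} nor
Theorem~\ref{thm:res}(B) holds without isotropy.

\medskip\noindent
\emph{Using total positivity instead:} On a Grassmannian, Schubert varieties for
distinct osculating flags of the rational normal curve meet properly \cite{EH}.
This is known to fail for flag manifolds \cite{RSSS}. Here is an example with
three flags. Let $G=SL_6$, and let $g$ be the Pascal matrix
$g_{ij}=\binom{j-1}{i-1}$, which is totally positive in $U$. The closure of the
family
\[
V=\langle e_1+c_1e_6,\ e_2+c_2e_5,\ e_3+c_3e_4\rangle
\]
is a positroid variety. It is therefore the birational image of a Richardson
variety $X^u\cap X_w$ \cite{KLS}, here of dimension $3$. The condition
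$\dim(V\cap g\langle e_4,e_5,e_6\rangle)\geq2$ defines a Schubert variety $gX^v$
of codimension $4$. In the projective plane of
$\CC^6/g\langle e_4,e_5,e_6\rangle$, the vector $e_{j+1}$ becomes the point
$[1:-j:\binom j2]$ of a parabola. The chords joining the parameters $\{0,5\}$,
$\{1,4\}$ and $\{2,3\}$ are parallel. So for suitable $c_1,c_2,c_3$, the image of
$V$ in the quotient has dimension one. Thus $Y_{u,v}^w(g)\neq\emptyset$, and $g$
is not proper.

\section{Concluding remarks}\label{sec:final}

Isotropy enters the proof of Proposition~\ref{prop:initial} once, to make $\xi$
descend from $\Gamma_1$ to $\Gamma_0$. The parameters dual to $L$ supply the
valuations for this step, so our method cannot specialize them as well.

\begin{Problem}
Construct a proper element of $U(\QQ)$ in time polynomial in the rank of $G$.
\end{Problem}

A solution would make the formula of Corollary~\ref{cor:K} fully explicit. It
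would still remain to express that Euler characteristic as a count. A uniform rule
of the kind sought in \cite{TY}, verifiable in polynomial time for every $G/B$, is
left open here.

\end{document}
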